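# QCD analysis of valence structure functions without a parametrization: uniqueness and bounds from a window of deep inelastic data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-singlet extractions of valence parton distribution functions (PDFs) and $\alpha_s(M_Z^2)$ rely on an input parametrization, a valence approximation, a nuclear model and a higher twist (HT) ansatz. We prove that exact data determine the coupling and the PDFs of the target without these assumptions. At any fixed perturbative order, with full target mass corrections (TMCs), $xF_3$ or $F_2$ on an arbitrarily small open region of the $(x,Q^2)$ plane fixes $\alpha_s$ and the HT term. It also fixes the contributing PDFs there and at all larger momentum fractions. For finite data, a bound on the momentum integral gives confidence intervals that shrink to the true values. At leading order (LO) we show that some such bound is necessary, and we derive sharp two-sided limits on $\alpha_s$ in closed form. The results are analytic, and no new fit is reported.

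## I. Introduction

Scaling violations in deep inelastic scattering (DIS) give access to both the valence PDFs and the strong coupling. Shahrzad and Khorramian [1], building on Blümlein, Böttcher and Guffanti [2], fitted $xF_3$ and $F_2$ data at next-to-next-to-leading order. They found $\alpha_s(M_Z^2)=0.1154\pm0.0009$, and $0.1149\pm0.0014$ with TMC and HT effects. Their extraction assumes:

1. a fixed functional form for $xu_v$ and $xd_v$;
2. negligible sea and gluon contributions to $F_2^{p,d}$ at $x\ge0.3$;
3. models for the deuteron and the heavy targets;
4. a three-parameter HT term for each structure function.

Recent global analyses treat nuclear and power corrections more flexibly [3] or reach the next perturbative order approximately [4,5]. The four-loop non-singlet kernels are now known exactly [6]. These fits still use finitely many parameters, so they do not show whether the data or the ansatz selects the solution.

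Several methods reduce this dependence. Forte *et al.* [7] extract $\alpha_s$ from truncated moments, and Lappi *et al.* [8] evolve structure functions directly. Both need the structure function up to $x=1$, which includes the region removed by the $W^2$ cut. Hänninen [9] recently formulated PDF extraction as a functional inverse problem, with $\alpha_s$ and nuclear effects taken as known, and left uniqueness open. A uniqueness theorem has since appeared for a different problem, the truncated dipole transform at small $x$ [10].

Here we prove uniqueness for $xF_3$ and $F_2$ under DGLAP evolution, with the coupling and the HT term also unknown. To our knowledge this is the first such result. One step is an analogue of the entanglement principle for fractional Laplacians [11], which we prove by a different method. Theorem 3 adapts the duality argument used for nonlocal approximation in [12].

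Section II sets out the evolution equations and Section III the inputs. Section IV treats nuclear, target mass and HT effects. The theorems are in Section V, and Section VI discusses their scope.

## II. DIS structure functions and parton distributions

Let $t=\ln Q^2$ and $a=\alpha_s/4\pi$. We write $\otimes$ for Mellin convolution and $\hat f(N)=\int x^{N-1}f\,dx$. The symbol $F$ denotes the massless $F_3$ (labelled $k=1$) or $F_2/x$ (labelled $k=2$). For a fixed number of massless flavors,

$$\frac{da}{dt}=-\beta(a),\qquad \partial_tf=P(a)\otimes f,\qquad F=C(a)\otimes f. \tag{1}$$

Here $\beta=\beta_0a^2+\dots$, $P=aP_0+\dots$ and $C=C_0+\dots$ are polynomials of any degree, with $\beta_0>0$. The vector $f$ has $d$ components, and we treat two cases.

- **Non-singlet, $d=1$.** Here $\hat C_0=1$ and $P_0=P_{qq}$. Examples are the $\nu,\bar\nu$ average of $F_3$, $F_2^p-F_2^n$ and $F_2^{\bar\nu p}-F_2^{\nu p}$.
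- **Full electromagnetic $F_2$, $d=3$.** Here $f=(q_{NS},\Sigma,g)$ and $\hat C_0=(1,\langle e^2\rangle,0)$. The matrix $P_0$ consists of $P_{qq}$ and the usual $2\times2$ singlet block.

At LO,

$$\hat P_{qq}=-4C_F\psi(N+1)+R_q(N),\qquad \hat P_{gg}=-4C_A\psi(N+1)+R_g(N). \tag{2}$$

The functions $R_q$, $R_g$, $\hat P_{qg}$ and $\hat P_{gq}$ are rational and bounded at infinity, with poles only at $N=1,0,-1,-2$. The last two are $O(1/N)$ and positive for $N>1$.

Of the higher orders we need only the following. In some half-plane $\mathrm{Re}\,N\ge\sigma$, the coefficients of $\hat P$ are holomorphic and $O(\ln|N|)$, and those of $\hat C$ are holomorphic and polynomially bounded. This is the standard $\overline{\rm MS}$ structure [13].

We use two facts about distributions [14].

- A function that is holomorphic and polynomially bounded in a right half-plane is the Mellin transform of a distribution supported in $(0,1]$. We call such a distribution a *kernel*.
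- Let $\operatorname{top}f=\sup\operatorname{supp}f$, with $\operatorname{top}0=0$. For supports bounded above, Titchmarsh's theorem gives

$$\operatorname{top}(\kappa\otimes f)=\operatorname{top}\kappa\cdot\operatorname{top}f. \tag{3}$$

By Grönwall's inequality, evolution along any finite path in the complex $a$ plane that avoids the zeros of $\beta$ is convolution with a matrix of kernels. This matrix is holomorphic in the endpoint.

**Lemma 1.** *Let $\hat\kappa$ be a polynomial in the entries of $\hat P_0$ and $\exp(c\hat P_0)$, with $c\in\mathbb C$. Then $\kappa$ is real-analytic on $(0,1)$, and $\operatorname{top}\kappa=1$ unless $\kappa=0$.*

*Proof.* By Eq. (2), $\hat\kappa$ is holomorphic and polynomially bounded in $|\arg(N-2)|\le3\pi/4$. Move the inversion contour to the boundary rays. On them $z^{-N}$ decays exponentially for all $z$ in a complex neighborhood of any point of $(0,1)$, which gives analyticity. If $\operatorname{top}\kappa<1$, then $\kappa$ vanishes around $z=1$, and hence everywhere. ∎

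## III. Inputs for the analysis: theoretical and experimental aspects

### A. Input distributions

We use no parametrization. For a target of mass number $A$, the input $f(t_0)$ is any distribution supported in $(0,A]$ for which $A^{-N}\hat f$ is holomorphic and polynomially bounded in a right half-plane. This includes every function or measure with $\int x|f|\,dx<\infty$. The coupling $a(t_0)$ is any value such that $\beta>0$ on $(0,a(t_0)]$.

### B. Kinematic window

Let $M$ be the target mass per nucleon, and set

$$\mu=M^2/Q^2,\qquad r=\sqrt{1+4\mu x^2},\qquad \xi=\frac{2x}{1+r}.$$

Then

$$\frac1x=\frac1\xi-\mu\xi,\qquad R\equiv\frac rx=\frac1\xi+\mu\xi. \tag{4}$$

We regard measured quantities as functions of $(\xi,t)$. Any open region that passes the cuts contains a *window* $I\times J$, where $I=(\xi_-,\xi_+)$ and $J=(t_-,t_+)$. We take $0<\xi_-<\xi_+<A$, $t_-\ge t_0$, and $\mu\xi_+^2<1$ at $t_-$. No data outside the window are used.

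## IV. QCD corrections

### A. Nuclear effects

We treat a nucleus as a single target, following [15]. Its twist-two PDFs obey Eq. (1) on $0<x\le A$, and its TMCs take the nucleon form in per-nucleon variables. Leading-twist binding, Fermi motion and off-shell effects are therefore part of the arbitrary input.

### B. Target mass corrections

Let $F^{\rm TMC}$ denote $F_3^{\rm TMC}$ or $F_2^{\rm TMC}/x$. Define

$$p=F(\xi)/\xi,\qquad h=\int_\xi^Ap,\qquad G=\int_\xi^Ah,\qquad Y_k=\frac{r^{2k+1}}{x^{k+1}}F^{\rm TMC}.$$

The Georgi–Politzer formulas [15], as used in [1], become

$$Y_1=Rp+2\mu h,\qquad Y_2=R^2p+6\mu Rh+12\mu^2G. \tag{5}$$

The integrals $h$ and $G$ extend over the unmeasured region, but a local operation removes them.

**Lemma 2.** *Let $\theta=\xi\partial_\xi$, $D_1=2-\theta$ and $D_2=(2-\theta)(3-\theta)$. Then, exactly in $\mu$,*

$$\mathcal U[F^{\rm TMC}]\equiv\xi\,(-x^2\partial_x)^k\left[\frac{r^{2k+1}}{x^{k+1}}F^{\rm TMC}\right]=D_kF(\xi). \tag{6}$$

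*Proof.* Equation (4) gives $x^2\partial_x=(\xi/R)\partial_\xi$ and $R'=2\mu-R/\xi$. With $h'=-p$ and $G'=-h$, we find

$$x^2\partial_xY_1=\xi p'-p,$$

$$x^2\partial_xY_2=R(\xi p'-2p)-2\mu\xi p-6\mu h,$$

$$(x^2\partial_x)^2Y_2=\xi^2p''-2\xi p'+2p.$$

Substituting $p=F/\xi$ gives Eq. (6). ∎

The operators $D_k$ are kernels supported at $z=1$, so they commute with evolution. Their transforms, $N+2$ and $(N+2)(N+3)$, are the denominators in the Nachtmann moments [16]. Equation (6) is thus a local counterpart of those moments. It needs neither resonance data nor a fitted unfolding such as that of [17].

### C. Higher twist effects

We write

$$F^{\rm obs}=F^{\rm TMC}+H(\xi,t). \tag{7}$$

We require only that $H$ be a distribution on $I$, holomorphic in $t$ near the half-line $(t_-,\infty)$, with $e^{\epsilon t}H$ bounded as $t\to+\infty$ for some $\epsilon>0$.

This allows any finite sum of terms $\eta(\xi)\,a^\gamma/Q^{2j}$ with $j>0$ and arbitrary $\eta$ and $\gamma$. It also allows the form $F^{\rm TMC}C_{HT}(x)/Q^2$ of [1], because $F$ stays bounded at large $t$, as shown below.

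A *configuration* is a triple $(a,f,H)$. Tildes denote a second configuration.

**Lemma 3.** *If two configurations give the same $F^{\rm obs}$ on $I\times J$, then $\delta=D_k(F-\tilde F)$ vanishes on $I$ for all $t>t_-$.*

*Proof.* The variable $z=1/(\beta_0a)$ obeys $dz/dt=1+O(1/z)$. Choose $t_*$ so large that $|dz/dt-1|\le1/4$ whenever $|z|\ge z_*/3$, where $z_*=z(t_*)$. On a ray $t=t_*+\varrho e^{i\vartheta}$ with $|\vartheta|\le3\pi/4$,

$$|z-z_*-\varrho e^{i\vartheta}|\le\varrho/4,\qquad |z_*+\varrho e^{i\vartheta}|\ge\max(z_*,\varrho)/\sqrt2.$$

These inequalities keep $|z|>z_*/3$, so they persist along the whole ray. Hence $a(t)$ is holomorphic and small in this sector, with $|\arg a|<\pi$.

In Mellin space,

$$a\,\partial_a\hat f=-\left[\hat P_0/\beta_0+O(|a|\ln|N|)\right]\hat f. \tag{8}$$

On a line $\mathrm{Re}\,N=\sigma$ with $\sigma$ large, the Hermitian part of $\hat P_0$ is negative by Eq. (2). Starting from a fixed small coupling, reach $a$ by moving down the real axis and then along an arc.

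On the real segment, the $\hat P_0$ term cannot increase $|\hat f|$, and the remainder integrates to $O(\ln|N|)$. The arc also contributes $O(\ln|N|)$. Therefore $|\hat f|\le c|N|^K$ uniformly in the sector.

For a test function $\varphi$ on $I$, it follows that $u(t)=\langle\delta(t),\varphi\rangle$ is bounded and holomorphic in the sector. By Lemma 2, $u=\langle\mathcal U[\tilde H-H],\varphi\rangle$ on $J$. Both sides are real-analytic on $(t_-,\infty)$, so $u=O(e^{-\epsilon t})$ on the real axis.

The function $v(w)=u(t_*+w^{3/2})$ is then bounded for $\mathrm{Re}\,w\ge0$ and decays faster than any exponential for real $w$. Apply the Phragmén–Lindelöf principle to $ve^{cw}$, first in each quadrant and then in the half-plane. It gives $|v(w)|\le e^{-c\,\mathrm{Re}\,w}\sup|v|$ for every $c>0$. Hence $u\equiv0$. ∎

## V. Results

### A. Uniqueness of the coupling and the PDFs

**Theorem 1.** *Suppose that two configurations give the same $F^{\rm obs}$ on a window, and that $f$ does not vanish identically above $\xi_-$. Then:*

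- *$\tilde a=a$;*
- *$\tilde f=f$ at all momentum fractions above $\xi_-$ and at all scales;*
- *$\tilde H=H$ on $I$.*

*Proof.* Both couplings solve the same autonomous equation, so $\tilde a(t)=a(t+\tau)$ at large $t$ for some real $\tau$. Thus $\tilde a$ is a holomorphic function of $a$ near zero:

$$\tilde a=a\,[1-\beta_0\tau a+O(a^2)]. \tag{9}$$

*Step 1: a recurrence that contains only LO quantities.* Fix a small $a>0$. Let $\delta_j$ be the continuation of $\delta$ after $a$ circles the origin $j$ times. By Lemma 3 and the identity theorem, every $\delta_j$ vanishes on $I$. By Eq. (9), $\tilde a$ also circles the origin $j$ times.

One circuit multiplies $\hat f$ by the monodromy matrix of Eq. (8). Circles of different radii give conjugate matrices, and these tend to $\exp(-2\pi i\hat P_0/\beta_0)$ as the radius shrinks. Both configurations therefore have the characteristic polynomial

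$$\sum_{j=0}^d\hat\kappa_j(N)X^j=\prod_{i=1}^d\left(X-e^{2\pi i\lambda_i(N)}\right), \tag{10}$$

where the $\lambda_i$ are the eigenvalues of $-\hat P_0/\beta_0$. The Cayley–Hamilton theorem gives

$$\sum_{j=0}^d\kappa_j\otimes\delta_{j+n}=0,\qquad n\ge0. \tag{11}$$

*Step 2: continuation beyond the window.* Split $\delta_j=\delta_j^<+\delta_j^>$, with supports in $(0,\xi_-]$ and $[\xi_+,A]$. By Eq. (11), $\sum_j\kappa_j\otimes\delta^>_{j+n}$ is supported in $(0,\xi_-]$. By Lemma 1 it is real-analytic on $(0,\xi_+)$. It therefore vanishes identically.

The transforms $e_j=\hat\delta_j^>$ are entire, because the supports are compact. By analytic continuation they satisfy $\sum_j\hat\kappa_je_{j+n}=0$ for all $N\notin\{1,0,-1,\dots\}$.

Suppose that some $e_j\not\equiv0$. Among recurrences for $(e_j)$ with coefficients meromorphic on this domain, take the monic one of least order, with polynomial $\chi(N;X)$. It has positive degree and divides the polynomial (10). Its coefficients are the unique solution of a linear system with entries $e_j$. By Cramer's rule they are meromorphic on all of $\mathbb C$.

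Away from isolated poles, $\chi(N;0)$ is, up to sign, a nonempty product of factors $e^{2\pi i\lambda_i}$. In particular, it is nonzero. Near $N=-3$, Eq. (2) gives

$$\hat P_0=\frac{\operatorname{diag}(c_i)}{N+3}+O(1),\qquad c_i\in\{4C_F,4C_A\}.$$

For $N=-3+i\varepsilon$ with $\varepsilon\downarrow0$, Gershgorin's theorem then yields

$$|e^{2\pi i\lambda_i}|\le\text{const}\times e^{-8\pi C_F/(\beta_0\varepsilon)}\quad\text{for every } i.$$

So the nonzero meromorphic function $\chi(N;0)$ tends to zero faster than every power of $N+3$. This is impossible.

All $e_j$ therefore vanish, and $\operatorname{top}\delta\le\xi_-$. By Eq. (3),

$$\operatorname{top}(F-\tilde F)\le\xi_-\quad\text{for all large }t. \tag{12}$$

*Step 3: the couplings agree.* Define rows $C^{(n)}$ by

$$C^{(0)}=C,\qquad C^{(n+1)}=-\beta\,\partial_aC^{(n)}+C^{(n)}\otimes P,$$

so that $\partial_t^nF=C^{(n)}\otimes f$. Let $\mathcal W(a)$ be the $2d\times2d$ matrix with rows $(C^{(n)}(a),-C^{(n)}(\tilde a))$, for $0\le n<2d$. Differentiating Eq. (12) and applying the adjugate of $\mathcal W$ gives, for each component of $f$,

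$$\operatorname{top}(\det\mathcal W\otimes f)\le\xi_-. \tag{13}$$

Assume $\tau\ne0$. We compute the leading term of $\det\mathcal W$ at small $a$.

For large real $N$ the $\lambda_i$ are real and positive. For $d=3$ they are distinct, since $\hat P_{qg}\hat P_{gq}>0$. Their differences tend to $0$ or $\infty$ and so are not constant. We can thus choose an interval of $N$ on which no difference is an integer. The eigenvectors $v_i$ satisfy $\hat C_0v_i\neq0$, since $\hat P_{qg}\ne0$.

On that interval, Eq. (8) has a Frobenius basis $a^{\lambda_i}[v_i+O(a)]$. The corresponding structure functions obey

$$F_i(a)=(\hat C_0v_i)\,a^{\lambda_i}[1+O(a)],$$

$$F_i(a)-F_i(\tilde a)=\beta_0\tau\lambda_i(\hat C_0v_i)\,a^{\lambda_i+1}[1+O(a)].$$

The Wronskian in $t$ of these $2d$ functions equals $\det\hat{\mathcal W}$ times the determinants of the basis at $a$ and at $\tilde a$.

For $m$ functions $b_ja^{\nu_j}[1+O(a)]$, the Wronskian in $t$ is

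$$(-\beta_0a)^{m(m-1)/2}\prod_jb_ja^{\nu_j}\Big[\prod_{i<j}(\nu_j-\nu_i)+O(a)\Big].$$

Our exponents $\lambda_i$ and $\lambda_i+1$ are all distinct. Hence

$$\det\hat{\mathcal W}=a^{2d^2}[\hat\omega(N)+O(a)],\qquad\hat\omega\not\equiv0. \tag{14}$$

Only LO quantities enter $\hat\omega$. It therefore equals the same coefficient in the LO theory, which is a polynomial in the entries of $\hat P_0$. Analyticity extends Eq. (14) to the half-plane, and Lemma 1 gives $\operatorname{top}\omega=1$.

Suppose that $\operatorname{top}\det\mathcal W(a)<1$ for every small $a>0$. Then some $z_0<1$ bounds it for uncountably many $a$. Holomorphy in $a$ would give $\operatorname{top}\omega\le z_0$, a contradiction.

So $\operatorname{top}\det\mathcal W(a)=1$ for some small $a$. Equations (3) and (13) then force $f$ to vanish above $\xi_-$ at that scale, and by evolution at all scales. This contradicts the hypothesis, so $\tau=0$.

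*Step 4: the PDFs and HT terms agree.* Now $f-\tilde f$ solves Eq. (1). Repeat Step 3 for it, using the $d\times d$ matrix with rows $C^{(0)},\dots,C^{(d-1)}$ and the distinct exponents $\lambda_i$. This gives $\operatorname{top}(f-\tilde f)\le\xi_-$. On $I$, Eq. (5) involves only momentum fractions above $\xi_-$. Equation (7) and analyticity in $t$ then give $\tilde H=H$. ∎

Theorem 1 has three consequences for valence analyses.

- Iron or lead $xF_3$ data determine $\alpha_s$ and the total valence PDF of that nucleus with no nuclear model.
- $F_2^p$ alone determines $\alpha_s$, $q_{NS}$, $\Sigma$ and $g$ above $\xi_-$. It thus separates up-type from down-type quarks with no deuteron data and no valence approximation.
- On a proton, the averaged $F_3$ and $F_2^{\bar\nu p}-F_2^{\nu p}$ determine $u_v+d_v$ and $u_v-d_v$. This gives $u_v$ and $d_v$ up to $x=1$, apart from the $s-\bar s$ and $c-\bar c$ asymmetries.

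### B. Finite data and uncertainties

Let the data be bin averages $y_i=\langle F^{\rm obs}(\cdot,t_i),w_i\rangle$, with $w_i\in C_c^\infty(I)$ and $t_i\in J$. We assume that the infinite sequence of bins resolves the window, meaning that a continuous family of distributions with all averages zero vanishes there. An example is the set of rational translates and rescalings of one smooth nonnegative bin profile, taken at all rational $t$.

Let $\mathcal C$ be the class of configurations in which:

- $a(t_0)$ lies in a fixed compact interval of allowed values;
- each component of $f(t_0)$ is a measure with $\int x|f|\le B$;
- $H=\eta(\xi)/Q^2$, with $\eta$ a measure of total variation at most $B'$.

Positive PDFs obeying the momentum sum rule satisfy the second condition with $B=1$. Positivity itself is not required. This is useful because positivity constraints can bias $\alpha_s$ [5].

**Theorem 2.** *Let the true configuration lie in $\mathcal C$, with $f\not\equiv0$ above $\xi_-$. Fix $\Delta>0$ and $\varphi\in C_c^\infty(\xi_-,\infty)$. There are $n$ and $\varepsilon>0$ such that every configuration in $\mathcal C$ that reproduces $y_1,\dots,y_n$ within $\varepsilon$ satisfies*

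$$|\tilde a(t_0)-a(t_0)|<\Delta,\qquad|\langle\tilde f(t_0)-f(t_0),\varphi\rangle|<\Delta.$$

*Proof.* Otherwise, for each $n$ some configuration reproduces the first $n$ data within $1/n$ and violates the conclusion. Restrict these inputs to $[\xi_-,A]$, which changes no datum. By the Banach–Alaoglu theorem, a subsequence has convergent couplings and weak-$*$ convergent measures.

Each datum is a sum of integrals of these measures against functions that are jointly continuous in the momentum fraction and the coupling. The limit therefore reproduces every $y_i$, and hence $F^{\rm obs}$ on the window. It still violates the conclusion, contradicting Theorem 1. ∎

This gives an error prescription of the "strict bounds" type [18]. Suppose the first $n$ data have Gaussian errors with covariance $V_n$. Keep all configurations in $\mathcal C$ with $\chi^2\le q_n$, where $q_n$ is the $1-p$ quantile for $n$ degrees of freedom.

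This set contains the truth with probability $1-p$. When it does, the predictions of every member lie within $2\sqrt{q_n\|V_n\|}$ of the true ones. By Theorem 2, the resulting intervals for $\alpha_s$ and for PDF averages shrink to the true values as $n\to\infty$ and $q_n\|V_n\|\to0$. At fixed $\alpha_s$ the set is convex.

Some restriction on the unmeasured region is indispensable.

**Theorem 3.** *Take $d=1$ at LO, with $M=H=0$. Fix any coupling, any input and any open interval $Y\subset(\xi_+,A)$. Consider finitely many bins, linearly independent at each scale. Any values of these data can be reproduced exactly by adding to the input a smooth function supported in $Y$.*

*Proof.* The evolution kernels $E_j$ to the distinct scales $t_j$ have $\hat E_j=e^{s_j\hat P_{qq}}$, with distinct $s_j>0$. Suppose that the linear map from the added function to the data is not onto. Then there are combinations $W_j$ of the bins, not all zero, such that

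$$\Phi(y)=\sum_j\int W_j(x)E_j(x/y)\,\frac{dx}{y}$$

vanishes on $Y$. By Lemma 1, $\Phi$ vanishes for all $y>\xi_+$. It also vanishes for $y<\xi_-$. Hence

$$\int y^{-N}\Phi\,dy=\sum_j\hat W_j(1-N)\,e^{s_j\hat P_{qq}(N)}$$

is entire. However, $\hat P_{qq}\sim2C_F/N$ as $N\downarrow0$, and each nonzero $\hat W_j$ vanishes there to at most finite order. The term with the largest $s_j$ among those with $W_j\ne0$ dominates and diverges. This is a contradiction. ∎

### C. Explicit bounds on the coupling

Take $d=1$ at LO with $H=0$. By Lemma 2, the locally measurable function $S=\mathcal U[F^{\rm obs}]$ obeys $\partial_tS=aP_{qq}\otimes S$, with TMCs included exactly.

Assume that $S$ is smooth on the closure of $I$ and that $S\ge0$ on $[\xi_+,A]$. The sign condition says that, above the window, $F/\xi^2$ is non-increasing for $k=1$ or convex for $k=2$. If TMCs are negligible one may take $S=F$, and the condition is then $F\ge0$.

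Choose $\xi_1<\xi_2$ in $I$ and define

$$\dot S_i=\partial_tS(\xi_i),\qquad L_i=\big[P_{qq}\otimes(S\,\mathbf 1_{\xi<\xi_+})\big](\xi_i).$$

Both use only data in the window. Set

$$\rho(y)=\frac{(\xi_1^2+y^2)(y-\xi_2)}{(\xi_2^2+y^2)(y-\xi_1)},\qquad b(y)=\frac{\dot S_1-\rho(y)\dot S_2}{L_1-\rho(y)L_2}.$$

**Theorem 4.** *If the numerator and denominator of $b$ are negative at $y=\xi_+$ and at $y=A$, then*

$$b(\xi_+)\le\frac{\alpha_s(Q^2)}{4\pi}\le b(A). \tag{15}$$

*No smaller interval follows from $\dot S_i$, $L_i$ and the sign condition.*

*Proof.* The evolution equation gives

$$T_i\equiv\frac{\dot S_i}{a}-L_i=2C_F\int_{\xi_+}^A\frac{\xi_i^2+y^2}{y^2(y-\xi_i)}\,S(y)\,dy. \tag{16}$$

The ratio of the two positive weights is $\rho(y)$. It is increasing, because

$$\frac{\rho'}{\rho}=\left(\frac{2y}{\xi_1^2+y^2}-\frac{2y}{\xi_2^2+y^2}\right)+\left(\frac1{y-\xi_2}-\frac1{y-\xi_1}\right)>0.$$

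Hence $\rho(\xi_+)T_2\le T_1\le\rho(A)T_2$, which rearranges to Eq. (15).

Conversely, any pair $(T_1,T_2)$ obeying these inequalities arises from two nonnegative point masses at $\xi_+$ and $A$. Every value in the interval is therefore attained. ∎

As a closed-form illustration, take $S=(1-\xi)^4$, which resembles the large-$x$ valence shape in the first fit of [1] ($b_u\simeq3.9$). Let $\xi_+=3/4$ and $\ell(u)=\sum_{n\ge5}u^n/n$. Direct integration gives

$$\frac{\dot S}{2C_Fa}=(1-\xi)^4\left[2\ln\frac{1-\xi}{\xi}-\frac83\right]-(1-\xi)^5-(1-4\xi)\,\ell(1-\xi),$$

$$\frac{T}{2C_F}=2(1-\xi)^4\,\ell\!\left(\frac1{4(1-\xi)}\right)-(1-4\xi)\,\ell(1/4)-\frac{\xi}{768}.$$

| $\xi_i$ | $\dot S_i/(2C_Fa)$ | $T_i/(2C_F)$ |
|---|---|---|
| 0.45 | −0.242482 | 0.000766 |
| 0.65 | −0.061464 | 0.002455 |

With $\rho(3/4)=0.25888$ and $\rho(1)=0.53795$, Eq. (15) becomes

$$0.9994\le\alpha_s/\alpha_s^{\rm true}\le1.0027.$$

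Allowing an arbitrary nuclear tail, for which $\rho<1$, raises the upper limit only to $1.0095$. By contrast, using the slope at $\xi_2$ and dropping the unmeasured region gives $0.962$.

For $\alpha_s(Q^2)=0.22$, the nucleon interval corresponds to a total width of about $2\times10^{-4}$ in $\alpha_s(M_Z^2)$. This width measures only the effect of the unmeasured region. It contains no experimental or higher-order error.

## VI. Conclusions

We have shown that the parametrization, valence approximation, nuclear model and HT shape used in [1] are not needed to make $\alpha_s$ and the target PDFs unique. One window of exact $xF_3$ or $F_2$ data suffices at any fixed order, and it also fixes the PDFs beyond the $W^2$ cut. For these observables under exact DGLAP evolution, this settles the uniqueness question raised in [9], even when the coupling is unknown. Theorems 2 and 4 give parametrization-independent intervals, and Eq. (6) removes TMCs locally.

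The results have the following limits.

- We have not refitted the world data, so we do not replace the central values or experimental errors of [1,3–5].
- Theorem 1 relies on analytic continuation, and Theorem 2 gives no rate of convergence. Small windows should be expected to amplify errors strongly.
- The theorems concern the truncated theory with massless quarks. Missing higher orders and heavy-quark masses remain separate uncertainties.
- Converting nuclear PDFs into free-nucleon PDFs still requires a nuclear model.

Applying the prescription of Section V B to the data of [1] would show how much of the quoted precision comes from the measurements alone.
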